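\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

\title{Boundary orbits of holomorphic sequences\\ and the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benini, Evdoridou, Fagella, Rippon and Stallard proved that if an interior orbit of a sequence of holomorphic maps between simply connected domains approaches the boundary fast enough, then almost every boundary orbit follows it. We give a short proof of their theorem, in its full generality, by applying the mean value inequality to one superharmonic function for each map.

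For domains with no boundary regularity, we replace the Milloux--Schmidt inequality by an average of Jensen's formula. This gives a stronger conclusion, and also a short proof of the converse theorem of the same authors.
\end{abstract}

\section{Introduction}

Let $F_n:U\to U_n$, $n\in\N$, be holomorphic maps between simply connected domains, all of which are taken to be proper subsets of $\C$. We are interested in when the orbit $(F_n(\zeta))$ of a point $\zeta\in\partial U$ follows the orbits of the points of $U$. Here $F_n(\zeta)$ is defined by radial extension, and `almost every' refers to harmonic measure $\omega$; both notions are recalled in Section~\ref{prelims}.

The model result concerns the iterates of a holomorphic self-map $f$ of the unit disc $\D$: if $\sum(1-|f^n(0)|)<\infty$, then almost every boundary orbit tends to the Denjoy--Wolff point of $f$. This is due to Aaronson \cite{Aar} and to Doering and Ma\~n\'e \cite{DM} for inner functions, and to Bourdon, Matache and Shapiro \cite{BMS} in general. Benini, Evdoridou, Fagella, Rippon and Stallard \cite{BEFRS} extended it to arbitrary sequences $(F_n)$ using the following two notions. (We follow the numbering of the arXiv version of their paper.)

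\begin{defn}
Suppose that $\dist(F_n(z),\partial U_n)\to0$ for $z\in U$. A point $\zeta\in\partial U$ lies in the \emph{Denjoy--Wolff set} of $(F_n)$ if $F_n(\zeta)-F_n(z)\to0$ for every $z\in U$.
\end{defn}

\begin{defn}
Let $\frac12\le\alpha\le1$. A simply connected domain $\Omega$ satisfies the \emph{$\alpha$-harmonic measure condition}, with the positive function $C(r)$, if
\begin{equation}\label{alpha}
\omega(w,\partial V\cap\Omega,V)\le C(r)|w-p|^\alpha
\end{equation}
whenever $p\in\partial\Omega$, $r>0$, $V$ is a component of $\Omega\cap D(p,r)$ and $w\in V$.
\end{defn}

Our purpose is to give a simple proof of their main result, \cite[Theorem~4.1]{BEFRS}.

\begin{thmA}
Let $F_n:U\to U_n$, $n\in\N$, be holomorphic maps between simply connected domains, with full radial extensions. Assume that all the $U_n$ satisfy the $\alpha$-harmonic measure condition with the same $\alpha$ and $C(r)$, and that for some $z_0\in U$,
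\begin{equation}\label{sum}
\sum_n\dist(F_n(z_0),\partial U_n)^\alpha<\infty.
\end{equation}
Then $F_n(\zeta)-F_n(z_0)\to0$ for almost every $\zeta\in\partial U$, and the Denjoy--Wolff set of $(F_n)$ has full harmonic measure.
\end{thmA}

The only proof of Theorem~A that we know of is the original one, although the case $U=U_n=\D$ is reproved in \cite{BEFRS2} from L\"owner's lemma. The original proof pulls the domain $V$ in \eqref{alpha} back to the disc and studies a component $W$ of its preimage. MacLane's theorem on level curves is used to show that $W$ is a Jordan domain, so that the restriction $W\to V$ has a full radial extension. A version of L\"owner's lemma for such extensions is then applied; this rests on the correspondence between accesses and radial limits, and on a theorem of Cant\'on, Granados and Pommerenke about Borel sets. Finally, harmonic measures in $W$ and in $\D$ are compared.

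In Section~\ref{fast} we show that all of these steps can be omitted. The left-hand side of \eqref{alpha}, extended by the value $1$, is superharmonic in the whole of $\Omega$. Its pullback is therefore superharmonic in the whole of $\D$, and it is enough to average it over circles centred at $0$.

The other ingredient in \cite{BEFRS} is the Milloux--Schmidt inequality, which shows that Theorem~A applies to all simply connected domains with $\alpha=\frac12$. In Section~\ref{general} we treat this case directly, with no estimate of harmonic measure, and obtain more.

\begin{thmB}
Let $F_n:U\to U_n$, $n\in\N$, be holomorphic maps between simply connected domains, with full radial extensions. If $\sum_n\dist(F_n(z_0),\partial U_n)^{1/2}<\infty$ for some $z_0\in U$, then
\[
\sum_n|F_n(\zeta)-F_n(z_0)|<\infty,\quad\text{for almost every }\zeta\in\partial U.
\]
In particular, the Denjoy--Wolff set of $(F_n)$ has full harmonic measure.
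\end{thmB}

\begin{rem*}
The last assertion is \cite[Theorem~C]{BEFRS}. No larger exponent than $\frac12$ is possible; see \cite[Section~4.3]{BEFRS}.
\end{rem*}

In Section~\ref{converse} we apply the inequality behind Theorem~B to reciprocals. This proves the following converse, which for $q_n=F_n(\zeta_0)$ is \cite[Theorem~E]{BEFRS}.

\begin{thmC}
Let $F_n:U\to U_n$, $n\in\N$, be holomorphic maps between simply connected domains, with full radial extensions, and let $q_n\in\C$ satisfy $\dist(q_n,\partial U_n)\to0$. If $F_n(\zeta)-q_n\to0$ for all $\zeta$ in a subset of $\partial U$ of positive harmonic measure, then $F_n(z)-q_n\to0$ for all $z\in U$.
\end{thmC}

The tools used here are classical. The plan of estimating one exceptional set for each $n$ and applying the Borel--Cantelli lemma is kept from \cite{BEFRS}. It goes back to Rippon and Stallard \cite[Section~2]{RS}, who also extend a harmonic measure by a constant, in order to compare two domains. Lemma~\ref{key} is a form of the subordination principle \cite[Theorem~4.3.8]{Ran}; the estimate itself is implicit in \cite[Section~4.2]{BEFRS}, and Poggi-Corradini \cite[Section~2]{PC} has a related comparison for self-maps of $\D$. The background to Lemma~\ref{log} is described after its proof.

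\section{Preliminary results}\label{prelims}

\subsection{Boundary extensions}\label{reduction}

We write $\lambda$ for normalised Lebesgue measure on $\partial\D$, and $G^*(\xi)=\lim_{t\to1}G(t\xi)$ for a radial limit. All integrals are over $\partial\D$. A Riemann map $\phi:\D\to U$ with $\phi(0)=z_0$ has radial limits in $\partial U$ almost everywhere, and harmonic measure is given by
\[
\omega(z_0,A,U)=\lambda\big((\phi^*)^{-1}(A)\big),\quad\text{for Borel sets }A\subset\partial U.
\]
Its null sets do not depend on $z_0$.

As in \cite{BEFRS}, a holomorphic function $F$ on $U$ has a \emph{radial extension} to an accessible point $\zeta\in\partial U$ if it has one and the same limit $F(\zeta)$ along all curves to $\zeta$ that are images under $\phi$ of nontangential curves. The extension is \emph{full} if it exists almost everywhere.

In each of the proofs we use the notation
\[
G_n=F_n\circ\phi:\D\to U_n,\qquad \delta_n=\dist(G_n(0),\partial U_n).
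\]
By the definitions, for almost every $\xi\in\partial\D$,
\begin{equation}\label{transfer}
G_n^*(\xi)=F_n(\phi^*(\xi)),\quad\text{for all }n\in\N.
\end{equation}
Also, $\phi^*$ maps any set $X$ of full measure to a set of full harmonic measure. Indeed, by Lusin's theorem $\phi^*$ is continuous on compact sets $K_j\subset X$ with $\lambda(K_j)\to1$, and the compact set $\phi^*(K_j)$ has harmonic measure at least $\lambda(K_j)$. So it suffices to prove our almost everywhere statements for $(G_n^*)$.

\subsection{Two standard facts}

First, simply connected domains are regular for the Dirichlet problem. Thus, if $V$ is bounded and simply connected and $\Gamma$ is relatively open in $\partial V$, then the harmonic function $\omega(\cdot,\Gamma,V)$ satisfies
\begin{equation}\label{regular}
\omega(w,\Gamma,V)\to1\ \text{ as }w\to q,\quad\text{for every }q\in\Gamma;
\end{equation}
see \cite[Theorems~4.2.1 and~4.3.4]{Ran}. An independent proof is included at the end of Section~\ref{general}.

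Second, if $\Omega$ is simply connected and $G:\D\to\Omega$ is holomorphic, then
\begin{equation}\label{koebe}
|G(z)-G(0)|\le\frac{4|z|}{(1-|z|)^2}\dist(G(0),\partial\Omega),\quad\text{for }z\in\D.
\end{equation}
To see this, take a Riemann map $\psi:\D\to\Omega$ with $\psi(0)=G(0)$. Koebe's theorems \cite[Section~1.3]{Pom} state that $|\psi(z)-\psi(0)|\le|\psi'(0)||z|/(1-|z|)^2$ and $|\psi'(0)|\le4\dist(\psi(0),\partial\Omega)$, while $|\psi^{-1}(G(z))|\le|z|$ by Schwarz's lemma.

\section{Fast convergence and proof of Theorem A}\label{fast}

The proof depends on the following lemma.

\begin{lem}\label{key}
Let $\Omega$ be a simply connected domain and let $G:\D\to\Omega$ be holomorphic, with radial limits almost everywhere. Let $p\in\partial\Omega$ and $r>|G(0)-p|$, and let $V$ be the component of $\Omega\cap D(p,r)$ containing $G(0)$. Then
\[
\lambda\{\xi:|G^*(\xi)-p|>r\}\le\omega(G(0),\partial V\cap\Omega,V).
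\]
\end{lem}

\begin{proof}
The domain $V$ is simply connected, since the inside of a Jordan curve in $V$ lies in both $\Omega$ and $D(p,r)$. As $\partial V\cap\Omega$ is relatively open in $\partial V$, it follows from \eqref{regular} that
\[
u(w)=\begin{cases}\omega(w,\partial V\cap\Omega,V),&w\in V,\\ 1,&w\in\Omega\setminus V,\end{cases}
\]
defines a continuous function $u:\Omega\to[0,1]$. The continuous function $u\circ G$ is harmonic on the open set $G^{-1}(V)$, and at every other point of $\D$ it takes its largest possible value. So its value at any point is at least its mean over all small circles about that point; that is, $u\circ G$ is superharmonic in $\D$.

If $|G^*(\xi)-p|>r$, then $u(G(t\xi))=1$ for all $t$ close to $1$. Hence, by Fatou's lemma and the mean value inequality,
\[
\lambda\{\xi:|G^*(\xi)-p|>r\}\le\liminf_{t\to1}\int u(G(t\xi))\,d\lambda(\xi)\le u(G(0)).\qedhere
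\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $p_n\in\partial U_n$ with $|G_n(0)-p_n|=\delta_n$, and fix $r>0$. For large $n$ we have $\delta_n<r$, and then Lemma~\ref{key} and \eqref{alpha} give
\[
\lambda\{\xi:|G_n^*(\xi)-p_n|>r\}\le C(r)\delta_n^\alpha.
\]
By \eqref{sum} and the Borel--Cantelli lemma, $\limsup_n|G_n^*-p_n|\le r$ almost everywhere. Taking $r=1,\frac12,\frac13,\dots$, and using $\delta_n\to0$, we find that $G_n^*-G_n(0)\to0$ almost everywhere. By Section~\ref{reduction}, $F_n(\zeta)-F_n(z_0)\to0$ for almost every $\zeta\in\partial U$. Each such $\zeta$ is in the Denjoy--Wolff set, because $F_n(z)-F_n(z_0)\to0$ for all $z\in U$, by \eqref{koebe}.
\end{proof}

\begin{rem*}
For self-maps of $\D$ with $\sum\delta_n<\infty$, which is the case stated as \cite[Theorem~B]{BEFRS}, there is no need to check \eqref{alpha}. In the spirit of the Hardy space arguments of \cite{BMS}, Parseval's identity gives
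\[
\int\sum_n|G_n^*-G_n(0)|^2\,d\lambda\le\sum_n\big(1-|G_n(0)|^2\big)\le2\sum_n\delta_n<\infty,
\]
so $G_n^*-G_n(0)\to0$ almost everywhere.
\end{rem*}

\section{General domains and proof of Theorem B}\label{general}

A simply connected domain $\Omega$ contains no circle centred at a point $p\notin\Omega$. So the next lemma applies to $G-p$ and to $1/(G-p)$, for any holomorphic map $G:\D\to\Omega$.

\begin{lem}\label{log}
Let $g$ be holomorphic in $\D$, with radial limits (possibly infinite) almost everywhere. If $g$ omits a value on every circle centred at $0$, then
\begin{equation}\label{logineq}
\int\log(1+|g^*|)\,d\lambda\le2\log\big(1+|g(0)|^{1/2}\big)\le2|g(0)|^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Fix $0<t<1$. Given $\tau>0$, let $a$ be an omitted value with $|a|=1/\tau$. Then $\log|1-g/a|$ is harmonic in $\D$, so the triangle inequality and the mean value property give
\begin{equation}\label{one}
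\begin{split}
\int\log\big|1-\tau|g(t\xi)|\big|\,d\lambda(\xi)
&\le\int\log|1-g(t\xi)/a|\,d\lambda(\xi)\\
&=\log|1-g(0)/a|\le\log\big(1+\tau|g(0)|\big).
\end{split}
\end{equation}
The two outer terms do not involve $a$, and we average them over $\tau$. For $\eta=e^{i\theta}\ne\pm1$, put
\[
\tau(\eta)=-\Big(\frac{1+\eta}{1-\eta}\Big)^2=\cot^2(\theta/2)>0.
\]
For $w\in\C$ we have
\[
1+\tau(\eta)w^2=\frac{\big((1+w)-(1-w)\eta\big)\big((1-w)-(1+w)\eta\big)}{(1-\eta)^2},
\]
so Jensen's formula $\int\log|b-c\eta|\,d\lambda(\eta)=\log\max\{|b|,|c|\}$ shows that
\begin{equation}\label{identity}
\int\log|1+\tau(\eta)w^2|\,d\lambda(\eta)=2\log\max\{|1+w|,|1-w|\}.
\end{equation}

Now take $\tau=\tau(\eta)$ in \eqref{one} and integrate with respect to $\eta$. Fubini's theorem applies on the left, as the integrand is bounded above by the integrable function $\log(1+M\tau(\eta))$, where $M=\max_{|z|=t}|g(z)|$. Using \eqref{identity} with $w=i|g(t\xi)|^{1/2}$ on the left and $w=|g(0)|^{1/2}$ on the right, we obtain
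\[
\int\log\big(1+|g(t\xi)|\big)\,d\lambda(\xi)\le2\log\big(1+|g(0)|^{1/2}\big).
\]
Let $t\to1$ and apply Fatou's lemma.
\end{proof}

\begin{rems*}
1. By \eqref{identity}, the first inequality in \eqref{logineq} is an equality for $g(z)=c\,(1+z)^2/(1-z)^2$, $c>0$.

2. We do not claim the inequality as new. Functions of this kind were studied by Hayman \cite{Hay} under the name `weakly univalent', and sharp bounds for their integral means were obtained by Baernstein \cite{Bae} using symmetrisation. The use of the triangle inequality in \eqref{one} is familiar from proofs of Beurling's projection theorem, and averaging Jensen's formula over the target value goes back to Cartan and Frostman.
\end{rems*}

\begin{proof}[Proof of Theorem B]
Choose $p_n\in\partial U_n$ with $|G_n(0)-p_n|=\delta_n$. By Lemma~\ref{log},
\[
\int\sum_n\log\big(1+|G_n^*-p_n|\big)\,d\lambda\le2\sum_n\delta_n^{1/2}<\infty.
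\]
The integrand is therefore finite almost everywhere, and hence so is $\sum_n|G_n^*-p_n|$. Since $\sum_n\delta_n<\infty$, the same is true of $\sum_n|G_n^*-G_n(0)|$. The theorem now follows from Section~\ref{reduction} and \eqref{koebe}.
\end{proof}

\begin{rem*}
Let $V$ be simply connected, $q\notin V$ and $s>0$, and let $\psi:\D\to V$ be a Riemann map with $\psi(0)=w$. Applying Lemma~\ref{log} to $(\psi-q)/s$ gives
\[
\omega\big(w,\partial V\setminus D(q,s),V\big)\le\frac{2}{\log2}\Big(\frac{|w-q|}{s}\Big)^{1/2}.
\]
For $q\in\Gamma$ and $s$ so small that $\partial V\cap D(q,s)\subset\Gamma$, this proves \eqref{regular}. For $q=p$ and $s=r$, it shows that every simply connected domain satisfies \eqref{alpha} with $\alpha=\frac12$ and $C(r)=3r^{-1/2}$, since there $\partial V\cap\Omega\subset\partial D(p,r)$.
\end{rem*}

\section{Proof of Theorem C}\label{converse}

Take any $z_0\in U$ and define $G_n$ as in Section~\ref{reduction}. This time choose $p_n\in\partial U_n$ with $p_n-q_n\to0$. By \eqref{transfer}, $G_n^*-p_n\to0$ on a set of positive Lebesgue measure. Lemma~\ref{log}, applied to $1/(G_n-p_n)$, gives
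\[
\int\log\Big(1+\frac1{|G_n^*-p_n|}\Big)\,d\lambda\le\frac{2}{|F_n(z_0)-p_n|^{1/2}}.
\]
The integrands are non-negative and tend to $\infty$ on a set of positive measure, so the left-hand side tends to $\infty$, by Fatou's lemma. Hence $F_n(z_0)-p_n\to0$, and so $F_n(z_0)-q_n\to0$. \qed

\end{document}
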